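# Understanding Identical Particles: An Operational Classification of Their Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal has proposed that identical particles are potential parts of a whole, on the strength of a derivation of the symmetrization postulate. That derivation assumes that a many-particle process has an amplitude, that this amplitude obeys Feynman's rules, and that it is a continuous function of the amplitudes for labelled particles. Other recent derivations assume a many-particle Hilbert space.

Here I assume quantum theory for a single particle only. I determine every many-particle counting law for linear networks that depends only on one-particle amplitudes, respects isolation, and forbids signalling. The solutions are exactly those in which the sources are divided, by an explicit random scheme, into independent Bose groups, Fermi groups and lone individuals. The proof rests on a strengthening of Thoma's theorem: a class function on the infinite symmetric group that is positive on product amplitudes is positive definite. The corresponding statement is false for every finite particle number above two.

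It follows that one forbidden two-particle outcome implies the symmetrization postulate for all particle numbers, with an explicit error bound when the suppression is imperfect. It also follows that one three-particle probability measures where a system lies between an aggregate of individuals and an undivided whole.

> *Each photon then interferes only with itself. Interference between two different photons never occurs.*
> — P. A. M. Dirac, *The Principles of Quantum Mechanics*

## I. Introduction

A detector reports that something has arrived, but not where it came from. When several identical particles enter an apparatus and several detectors fire, the record contains no pairing of arrivals with departures. Yet quantum theory computes the probability of the record from just such pairings. It assigns an amplitude $\alpha_\pi$ to each pairing $\pi$, adds these with or without signs, and takes the squared modulus. Why should unobserved pairings enter at all? And why in only these two ways?

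Goyal [1] argues that such questions should be addressed by first reconstructing the formalism and then interpreting the premises of the reconstruction. His case study uses the derivation in [2] (see also [3]). Its central premise is the *operational indistinguishability postulate*: the amplitude of the whole process is a continuous function of the $\alpha_\pi$. A three-time version of this postulate, an isolation condition, and Feynman's rules for the whole system then leave only the Bose and Fermi sums. Goyal reads the result as a synthesis of two models, one with persistent individuals and one without, and concludes that identical particles are potential parts of a whole [1, 4].

An interpretation of this kind is only as secure as its premises, and these premises grant a good deal. Treating the many-particle system as the bearer of a single amplitude already comes close to treating it as a whole. The relevance of the $\alpha_\pi$ is postulated. Moreover, independent individuals do not satisfy the premises, so the derivation cannot say what separates them from a whole, or what lies between.

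Other approaches also start from a quantum description of the many-particle system. Medina Sánchez and Dakić [5] classify statistics given a unitary representation on a Fock space. Mekonnen, Galley and Müller [6] exclude parastatistics by invariance principles imposed on a many-particle Hilbert space. The equivalence of paraparticles to bosons and fermions with hidden labels is established within quantum field theory [7]. Karczewski *et al.* [8] do without such a description, but find that their principles admit statistics beyond those of quantum theory.

In this paper, the many-particle system is described by nothing more than the probabilities of counts. I obtain three results.

1. **A complete classification.** Three operational postulates determine all possible counting laws (Theorem 1). Continuity and the role of the $\alpha_\pi$ are derived. No law beyond the reach of quantum theory survives.
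2. **A stronger form of Thoma's theorem.** Thoma's classification of the characters of the infinite symmetric group [9] holds under a weaker hypothesis than positive definiteness (Theorem 2). This is what allows the Hilbert space to be dropped.
3. **Selection by simple experiments.** A two-particle experiment selects Bose or Fermi statistics for all particle numbers, and a three-particle experiment decides whether the particles behave as individuals (Corollaries 1–3).

To my knowledge, both theorems are new. Section II sets out the postulates, and Sec. III gives the derivation. Section IV recovers the symmetrization postulate, and Sec. V returns to interpretation.

## II. The Operational Framework

### A. Counting Experiments

A *network* has $d$ input ports and $d$ output ports. It is described by the unitary matrix $U$ of its one-particle amplitudes. In an experiment, $N$ distinct input ports are each fed by a source of one particle. Detectors at the outputs return counts $\mathbf n=(n_1,\dots,n_d)$ with total $N$. A *counting law* assigns a probability distribution over $\mathbf n$ to every experiment, for all $d$ and $N$.

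Let $V$ be the $d\times N$ matrix formed by the fed columns of $U$. Let $V_{\mathbf n}$ be the $N\times N$ matrix containing $n_j$ copies of row $j$ of $V$, and write $\mathbf n!=\prod_j n_j!$. An outcome is *separated* if every $n_j\le1$. Every contraction (matrix of operator norm at most one) is a submatrix of a unitary, so every $N\times N$ contraction occurs as $V_{\mathbf n}$ for some separated outcome.

### B. Postulates

**Postulate 1 (Identicality).** The probability of a separated outcome is a function $G_N(M)$ of the matrix $M=V_{\mathbf n}$. It is unchanged if rows or columns of $M$ are reordered or multiplied by phases.

Thus only the one-particle amplitudes from the sources to the firing detectors matter, and the conventions used to record them do not. No regularity of $G_N$ is assumed.

**Postulate 2 (Isolation).** Suppose that a separate line is added to a network, so that $U$ becomes $U\oplus1$. Its detector registers one count if the line is fed and none otherwise. The distribution of the other counts is unchanged.

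**Postulate 3 (No signalling).** Suppose that a balanced beam splitter is inserted between two output ports, so that their rows $r,r'$ become $(r\pm r')/\sqrt2$. The joint distribution of the counts at the remaining ports is unchanged.

If Postulate 3 failed, someone holding two output beams could signal to distant observers holding the others.

### C. Statement of the Classification

The *Bose law* is $\Pr_+(\mathbf n)=|\operatorname{per}V_{\mathbf n}|^2/\mathbf n!$, and the *Fermi law* is $\Pr_-(\mathbf n)=|\det V_{\mathbf n}|^2$.

Let $\Omega$ be the Thoma simplex: the set of pairs $\omega=(b,f)$ of non-increasing, non-negative sequences such that
$$\gamma:=1-\sum_u b_u-\sum_u f_u\ \ge0 .$$
It is compact in the product topology. Each $\omega$ defines a *tag law* $\Pr_\omega$, as follows.

Each source independently receives bosonic tag $u$ with probability $b_u$, fermionic tag $u$ with probability $f_u$, or no tag with probability $\gamma$. Sources with the same tag form a group, which follows the Bose or the Fermi law according to the type of the tag. An untagged source forms a group by itself. The groups traverse the network independently, and their counts are added. This is a two-type version of Kingman's paintbox [10].

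**Theorem 1.** *A counting law satisfies Postulates 1–3 if and only if it equals $\int_\Omega\Pr_\omega\,dP(\omega)$ for a Borel probability measure $P$ on $\Omega$. The measure is unique.*

## III. Reconstruction of the Counting Laws

For an $N\times N$ matrix $M$ and a function $\psi$ on the symmetric group $S_N$, put
$$\alpha_\pi=\prod_{i=1}^N M_{\pi(i)i},\qquad G_\psi(M)=\sum_{\pi,\tau\in S_N}\psi(\pi^{-1}\tau)\,\overline{\alpha_\pi}\,\alpha_\tau. \tag{1}$$
Let $S_\infty=\bigcup_NS_N$, with identity $e$. Call a real class function $\psi$ on $S_\infty$ *network-positive* if $G_\psi(M)\ge0$ for all square complex matrices $M$. Positive definiteness would require the sum in (1) to be non-negative for all vectors $(\alpha_\pi)\in\mathbb C^{N!}$. Network positivity tests only a family with at most $N^2$ complex parameters.

One identity will be used repeatedly. For any function $\psi$ on $S_N$, any $d\times N$ matrix $V$, and $T=\operatorname{diag}(t_1,\dots,t_d)$,
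$$\sum_{\mathbf n}\frac{G_\psi(V_{\mathbf n})}{\mathbf n!}\prod_jt_j^{n_j}=\sum_{\sigma\in S_N}\psi(\sigma)\prod_i(V^\dagger TV)_{\sigma(i)i}. \tag{2}$$
To see this, note that $G_\psi$ is symmetric in the rows. The left side is therefore $1/N!$ times a sum over all ordered lists of $N$ rows of $V$. For fixed $\pi,\tau$, the sum over lists factorizes into $\prod_j(V^\dagger TV)_{\pi^{-1}(j),\tau^{-1}(j)}$. Each $\sigma=\pi^{-1}\tau$ occurs $N!$ times, which gives (2).

### A. Step 1: Emergence of the Pairing Amplitudes

Within quantum theory, expressions of the form (1) describe partially distinguishable particles [11]. The first step derives this form from the postulates, by an argument in the spirit of Gleason's theorem.

**Lemma 1.** *The laws satisfying Postulates 1–3 are exactly*
$$\Pr(\mathbf n)=G_\chi(V_{\mathbf n})/\mathbf n!, \tag{3}$$
*where $\chi$ is a network-positive class function with $\chi(e)=1$. The law determines $\chi$.*

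*Proof.* (a) *Quadratic dependence on each row.* A zero row of $M$ can be realized by an unfed separate line, and a zero column by a fed one. Postulate 2 thus gives $G_N(M)=0$ in both cases. It also gives $G_1(1)=1$ and $G_{N+1}(M\oplus1)=G_N(M)$.

Fix all rows of $M$ but one, and write $g(r)$ for $G_N$ as a function of that row. Consider two ports with rows $r,r'$. Apply Postulate 3 to the event that, outside these two ports, there is one count at each of the $N-1$ fixed detectors and none elsewhere. The last count must occur at one of the two ports. Hence
$$g(r)+g(r')=g\Big(\frac{r+r'}{\sqrt2}\Big)+g\Big(\frac{r-r'}{\sqrt2}\Big) \tag{4}$$
whenever the $N+1$ rows form a contraction.

Taking $r'=0$ gives $g(r)=2g(r/\sqrt2)$. We may therefore extend $G_N$ consistently to all matrices by $G_N(M)=2^{Nk}G_N(2^{-k/2}M)$, with $k$ large. The extension is non-negative and bounded on bounded sets. It retains the invariances of Postulate 1, and satisfies (4) without restriction. So
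$$g(r+r')+g(r-r')=2g(r)+2g(r').$$
By the Jordan–von Neumann polarization argument [12], $\frac14[g(r+r')-g(r-r')]$ is symmetric and additive in each argument, and equals $g(r)$ when $r'=r$. Being locally bounded, it is real-bilinear. Since $g(ir)=g(r)$, the function $g$ is a Hermitian form.

(b) *Only pairings contribute.* As $G_N$ is a Hermitian form in each row separately, it is a linear combination of the monomials
$$\prod_j\overline{M_{j\xi(j)}}\,M_{j\eta(j)},$$
where $\xi,\eta$ are maps from rows to columns. These monomials are linearly independent functions of $M$.

Invariance under column phases removes a monomial unless $\xi$ and $\eta$ take each value equally often. Vanishing on zero columns removes it if some value is not taken. So $\xi$ and $\eta$ are bijections, and
$$G_N=\sum_{\pi,\tau}J(\pi,\tau)\,\overline{\alpha_\pi}\,\alpha_\tau$$
with uniquely determined coefficients.

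Row symmetry gives $J(\pi,\tau)=\chi_N(\pi^{-1}\tau)$, and column symmetry makes $\chi_N$ a class function. Reality of $G_N$ gives $\chi_N(\sigma^{-1})=\overline{\chi_N(\sigma)}$. As $\sigma^{-1}$ is conjugate to $\sigma$, $\chi_N$ is real. The isolation identities show that $\chi_{N+1}$ extends $\chi_N$ and that $\chi_1(e)=1$. This defines a network-positive $\chi$ on $S_\infty$.

(c) *Multiple counts.* Using unfed lines and beam splitters, divide each output port into $k$ ports, where $k$ is a power of two. A row $r$ becomes $k$ copies of $r/\sqrt k$. The total count is fixed, so Postulates 2 and 3 imply that pooling the counts of each set of $k$ ports restores the original distribution. Keeping only separated outcomes of the divided network gives
$$\Pr(\mathbf n)\ \ge\ k^{-N}G_\chi(V_{\mathbf n})\prod_j\binom{k}{n_j}\ \xrightarrow{\,k\to\infty\,}\ \frac{G_\chi(V_{\mathbf n})}{\mathbf n!}.$$
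By (2) with $T=I$, these lower bounds sum to $\chi(e)=1$. They are therefore equalities, which proves (3).

(d) *Converse.* Given $\chi$, the numbers (3) are non-negative, sum to one, and satisfy Postulate 1. Their generating function is (2). An unfed line leaves $V^\dagger TV$ unchanged. A fed line replaces it by $V^\dagger TV\oplus t_{d+1}$, which multiplies (2) by $t_{d+1}$. This is Postulate 2. If $t_j=t_{j'}=1$, a beam splitter between ports $j,j'$ leaves $V^\dagger TV$ unchanged. This is Postulate 3. ∎

It remains to find the network-positive functions. Define the Thoma characters by
$$\chi_\omega(\sigma)=\prod_{c}p_{|c|}(\omega),\qquad p_k(\omega)=\sum_ub_u^k+(-1)^{k-1}\sum_uf_u^k\quad(k\ge2), \tag{5}$$
where $c$ runs over the cycles of $\sigma$ and $p_1=1$.

**Theorem 2.** *A real class function $\chi$ on $S_\infty$ with $\chi(e)=1$ is network-positive if and only if $\chi=\int\chi_\omega\,dP(\omega)$ for a Borel probability measure $P$ on $\Omega$. The measure is unique.*

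Thoma [9] proved that these mixtures are the normalized positive definite class functions. Theorem 2 thus says that network positivity implies positive definiteness. Steps 2–5 prove it.

The outline follows Okounkov's proof of Thoma's theorem [13], in which the $p_k$ are moments of a measure that is then shown to be atomic. There, the measure comes from an operator on a Hilbert space. No Hilbert space is available here, and Step 3 supplies the replacement.

### B. Step 2: Factorization over Cycles

Let $\mathcal K$ be the convex set of network-positive $\chi$ with $\chi(e)=1$.

**Lemma 2.** *Every $\chi\in\mathcal K$ satisfies $|\chi|\le1$, and $\mathcal K$ is compact under pointwise convergence. Every extreme point has the form $\chi(\sigma)=\prod_cp_{|c|}$, with real $p_k$ and $p_1=1$.*

*Proof.* For $k\ge2$, let $C_k$ be the permutation matrix of a $k$-cycle, and put
$$R_k^\pm=I+\operatorname{diag}(\pm1,1,\dots,1)\,C_k .$$
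Up to scale, these matrices occur in cyclic interferometers [14]. Only two permutations have non-zero amplitude: the identity, with amplitude $1$, and the cycle, with amplitude $\pm1$.

For a class function $\psi$, let $\psi^{[k]}(\sigma)$ be its value on the product of $\sigma$ and a disjoint $k$-cycle. Then
$$G_\psi(M\oplus R_k^\pm)=2\,G_{\psi\pm\psi^{[k]}}(M).$$
If $\psi$ is network-positive, so are $\psi_\pm=\psi\pm\psi^{[k]}$.

We show that $|\psi(\sigma)|\le\psi(e)$ for all network-positive $\psi$, by induction on the number of non-trivial cycles of $\sigma$. For $\sigma=e$, this is $G_\psi(1)\ge0$. If it holds for $\sigma$, then
$$|\psi^{[k]}(\sigma)|=\tfrac12|\psi_+(\sigma)-\psi_-(\sigma)|\le\tfrac12[\psi_+(e)+\psi_-(e)]=\psi(e).$$
So $\mathcal K$ is bounded. It is also closed, and hence compact.

Now let $\chi$ be extreme, and write $\chi=\frac12(\chi_++\chi_-)$. By the bound just proved, each $\chi_\pm$ is zero or a positive multiple of an element of $\mathcal K$. Extremality makes both proportional to $\chi$. Thus $\chi^{[k]}=p_k\chi$ for a constant $p_k$, and the factorization follows. ∎

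### C. Step 3: Filtering by Auxiliary Particles

Fix an extreme $\chi$. Define a linear functional $L$ on complex polynomials in a real variable $s$ by $L(s^{k-1})=p_k$. For a square matrix $M(s)$ of polynomials, put
$$\mathcal G[M]=\sum_{\pi,\tau}\ \prod_{c}L\Big(s^{|c|-1}\prod_{i\in c}\overline{M_{\pi(i)i}(s)}\,M_{\tau(i)i}(s)\Big), \tag{6}$$
where $c$ runs over all cycles of $\pi^{-1}\tau$, including fixed points. For constant $M$, this is $G_\chi(M)$.

A network cannot have amplitudes that depend on $s$. However, their effect can be simulated by feeding in auxiliary particles and requiring a given outcome for them, a device familiar from linear-optical computing [15].

**Lemma 3.** *$\mathcal G[M]\ge0$ for every polynomial matrix $M(s)$.*

*Proof.* Regard $\pi$ and $\tau$ as perfect matchings between sources and detectors. Their union consists of alternating loops, whose sets of sources are the cycles of $\pi^{-1}\tau$. In (6), a loop through $n$ sources contributes $L(s^{n-1}w)$. Here $w$ is the product of the entries on its edges, with those of the first matching conjugated.

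We use induction on the degree of $M$, for all sizes at once. Degree zero is network positivity. Otherwise write $M=A+sB(s)$, with $A$ constant and $B$ of lower degree.

For each source $i$, introduce $K$ auxiliary sources and $K$ auxiliary detectors, both labelled $(i,k)$ with $1\le k\le K$. Define a larger matrix $M^{(K)}$ whose only non-zero entries are as follows.

| Source | Detector | Entry |
|---|---|---|
| $i$ | $j$ | $A_{ji}$ |
| $i$ | $(i,k)$ | $1/K$ |
| $(i,k)$ | $j$ | $B_{ji}(s)$ |
| $(i,k)$ | $(i,k)$ | $1$ |

This matrix has lower degree than $M$, so $\mathcal G[M^{(K)}]\ge0$.

Consider a perfect matching using these edges. Each original source $i$ either goes directly to an original detector, or goes to an auxiliary detector $(i,k)$. In the second case, source $(i,k)$ must go to an original detector. Every other auxiliary source is matched to its own detector. A matching is therefore specified by a permutation $\pi\in S_N$, the set $S$ of sources taking a detour, and a choice $k(i)$ for each $i\in S$.

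Take two matchings, $(\pi,S,k)$ and $(\tau,S',k')$. Call the pair *generic* if $k(i)\ne k'(i)$ for all $i\in S\cap S'$. The loops of a generic pair are obtained from those of $(\pi,\tau)$ as follows.

- An auxiliary label used for no detour forms its own loop and contributes $L(1)=1$.
- A detour in the first matching replaces the edge from $i$ to $\pi(i)$ by a path through detector $(i,k(i))$ and source $(i,k(i))$. The middle edge belongs to the second matching and has entry $1$. The loop gains one source, and hence a factor $s$. In effect, $A_{\pi(i)i}$ is replaced by $sB_{\pi(i)i}/K$.
- A detour in the second matching likewise replaces $A_{\tau(i)i}$ by $sB_{\tau(i)i}/K$.

A generic pair thus contributes $K^{-|S|-|S'|}$ times the term indexed by $(\pi,S,\tau,S')$ in the expansion of $\mathcal G[A+sB]$.

For fixed $(\pi,S,\tau,S')$, there are $K^{|S|+|S'|}$ choices of $k,k'$. The generic fraction is $(1-1/K)^{|S\cap S'|}$, which tends to one. Each non-generic choice contributes $K^{-|S|-|S'|}$ times a number that depends only on the set $\{i:k(i)=k'(i)\}$ and not on $K$. Hence $\mathcal G[M^{(K)}]\to\mathcal G[M]$, and the limit is non-negative. ∎

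For example, with $N=1$ and real constants $A,B$, the construction gives
$$\mathcal G[M^{(K)}]=A^2+2AB\,p_2+B^2\big[p_3+(1-p_3)/K\big]\ \longrightarrow\ L\big((A+sB)^2\big).$$

### D. Step 4: Discreteness of the Tags

By Lemma 3 with $N=1$, $L(q^2)\ge0$ for every real polynomial $q$. Hamburger's moment theorem then gives a probability measure $\mu$ on $\mathbb R$ with
$$p_k=\int s^{k-1}\,d\mu(s). \tag{7}$$
Since $|p_k|\le1$, it is supported in $[-1,1]$.

Let $E\subseteq[-1,1]$ be a closed interval or a point. Choose real polynomials $q_n$, uniformly bounded on $[-1,1]$, that converge pointwise there to the indicator of $E$. Apply Lemma 3 to $q_n(s)M$ with $M$ constant. Dominated convergence gives
$$\sum_{\pi,\tau}\overline{\alpha_\pi}\,\alpha_\tau\prod_{c}\int_Es^{|c|-1}\,d\mu\ \ge0. \tag{8}$$

For $M=R_2^\pm$, this reads
$$\Big|\int_Es\,d\mu\Big|\le\mu(E)^2 .$$
Let $x\ne0$ lie in the support of $\mu$. Take $E=[x-\varepsilon,x+\varepsilon]\cap[-1,1]$ with $0<\varepsilon<|x|$. Then $\mu(E)>0$ and $(|x|-\varepsilon)\mu(E)\le\mu(E)^2$. Letting $\varepsilon\to0$ gives $\mu(\{x\})\ge|x|$. Every non-zero point of the support is therefore an atom, and $\mu$ is purely atomic.

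To find the masses of the atoms, I use a theorem of Brändén [16, Theorem 2.3], which builds on work of Scott and Sokal. Write $\nu(\sigma)$ for the number of cycles of $\sigma\in S_N$, including fixed points.

> *For real $\theta$, the sum $\sum_{\sigma\in S_N}\theta^{N-\nu(\sigma)}\prod_iH_{\sigma(i)i}$ is non-negative for all $N$ and all Hermitian positive semidefinite $N\times N$ matrices $H$ if and only if $\theta=0$ or $\theta=\pm1/m$ for a positive integer $m$.*

Take $E=\{x\}$ in (8), where $x\ne0$ is an atom of mass $w$. Put $\theta=x/w$. The product over cycles becomes $w^N\theta^{N-\nu(\pi^{-1}\tau)}$, so the function $\theta^{N-\nu(\sigma)}$ is network-positive. Every positive semidefinite $H$ can be written as $V^\dagger V$. Equation (2) with $T=I$ then shows that Brändén's sum is non-negative. Hence $w=m_x|x|$ for a positive integer $m_x$.

Let $b$ list each positive atom $x$ exactly $m_x$ times. Let $f$ list $|x|$ exactly $m_x$ times for each negative atom. Arrange both lists in non-increasing order, padding with zeros if necessary. Their combined sum is $1-\mu(\{0\})$, so $\omega=(b,f)\in\Omega$. Equation (7) becomes (5). Thus every extreme point of $\mathcal K$ is some $\chi_\omega$.

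### E. Step 5: Completion of the Proofs

First we identify the tag laws. For a fixed division into groups, the generating function of the counts is the product of the generating functions of the groups. By (2) with $\psi=1$ or $\psi=\operatorname{sgn}$, each factor is the permanent or the determinant of the corresponding principal block of $V^\dagger TV$. The product is the right side of (2) with
$$\psi(\sigma)=\begin{cases}\prod_{\text{Fermi groups }F}\operatorname{sgn}(\sigma|_F)&\text{if }\sigma\text{ preserves every group},\\[2pt]0&\text{otherwise.}\end{cases}\tag{9}$$

Now average over the independent tags. A cycle of length $k\ge2$ survives only if its sources share a tag, and carries the sign $(-1)^{k-1}$ if that tag is fermionic. The average of (9) is therefore $\chi_\omega$. So $\Pr_\omega$ is the law (3) with $\chi=\chi_\omega$. Its probabilities are non-negative, and every matrix is a multiple of a contraction. Hence $\chi_\omega\in\mathcal K$, and all mixtures of the $\chi_\omega$ lie in $\mathcal K$.

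Since $b_u,f_u\le1/u$, each $p_k$ is continuous on $\Omega$. The mixtures thus form a compact convex set, being a continuous affine image of the probability measures on $\Omega$. By Step 4, this set contains every extreme point of $\mathcal K$. By the Krein–Milman theorem, it equals $\mathcal K$.

Finally, the functions $\omega\mapsto\chi_\omega(\sigma)$ span the unital algebra generated by the $p_k$. This algebra separates points, because the $p_k(\omega)$ are the moments of the compactly supported measure
$$\mu_\omega=\sum_ub_u\delta_{b_u}+\sum_uf_u\delta_{-f_u}+\gamma\delta_0,$$
which determines $\omega$. By the Stone–Weierstrass theorem, $\chi$ determines $P$. This proves Theorem 2 and, with Lemma 1, Theorem 1. ∎

### F. Necessity of Unbounded Particle Number

Step 3 uses arbitrarily many particles. This cannot be avoided, even if one asks only for positive definiteness.

**Proposition 1.** *For every $N\ge3$, there is a law for at most $N$ particles that satisfies Postulates 1–3, but whose function $\chi$ is not positive definite.*

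*Proof.* Let $M$ be $3\times3$. Rephase a row so that $\det M\ge0$, and put $z_\pi=\operatorname{sgn}(\pi)\alpha_\pi$. The product of the three even terms is minus the product of the three odd terms. So either some term vanishes, or some term has argument at least $30^\circ$ in absolute value. In both cases, one term satisfies $\operatorname{Re}z_\pi\le\frac{\sqrt3}{2}|z_\pi|$. The Cauchy–Schwarz inequality gives
$$|\det M|^2\le\big(5+\tfrac34\big)\sum_\pi|\alpha_\pi|^2 .$$

For general $N$, collect the terms of the determinant according to the values $\pi(4),\dots,\pi(N)$. There are $N!/6$ collections, each a common factor times a $3\times3$ determinant. A second use of Cauchy–Schwarz gives $|\det M|^2\le t\sum_\pi|\alpha_\pi|^2$, with $t=\frac{23}{24}N!$.

Now let $\chi=(t\delta_e-\operatorname{sgn})/(t-1)$ on $S_N$, where $\delta_e$ is the indicator of the identity. Then $\chi(e)=1$, and $G_\chi\ge0$ on $N\times N$ matrices. The same holds on smaller matrices, by adjoining an identity block. Part (d) of the proof of Lemma 1 supplies the law. However,
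$$\sum_\sigma\operatorname{sgn}(\sigma)\chi(\sigma)=\frac{t-N!}{t-1}<0,$$
so $\chi$ is not positive definite. ∎

For bosons or fermions in any internal state, the coefficients $J(\pi,\tau)$ form a positive semidefinite matrix [11]. The laws of Proposition 1 have no such realization. They are excluded only because they cannot be extended to all particle numbers.

## IV. Recovery of the Symmetrization Postulate

### A. Selection by a Single Outcome

Put $v=\chi((12))$. For two particles, (1) reads
$$G_\chi=|\alpha_e|^2+|\alpha_{(12)}|^2+2v\operatorname{Re}\big(\overline{\alpha_e}\,\alpha_{(12)}\big). \tag{10}$$
The coincidence probability at a balanced beam splitter is $(1-v)/2$, so $v$ is measured by the Hong–Ou–Mandel experiment [17].

**Corollary 1.** *Assume Postulates 1–3. For every $N$, every network and every outcome,*
$$\Pr(\mathbf n)\ \ge\ |v|^{N-1}\,{\Pr}_\pm(\mathbf n), \tag{11}$$
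*where the sign is that of $v$. The total variation distance from $\Pr_\pm$ is therefore at most $1-|v|^{N-1}$.*

*Moreover, the law is exactly the Bose law or the Fermi law for all $N$ if and only if some two-particle outcome has probability zero although its pairing amplitudes do not both vanish.*

*Proof.* Let $\bar\mu=\int\mu_\omega\,dP$, so that $v=\int s\,d\bar\mu$. Suppose that $v\ge0$ and $N\ge2$, and write $s_+=\max(s,0)$. The probability that all $N$ sources receive the same bosonic tag is
$$\int\sum_ub_u^N\,dP=\int s_+^{N-1}\,d\bar\mu\ \ge\ \Big(\int s_+\,d\bar\mu\Big)^{N-1}\ge\ v^{N-1},$$
by Jensen's inequality. This gives (11). The case $v\le0$ is symmetric, and $N=1$ is trivial.

By (10), $G_\chi\ge(1-|v|)(|\alpha_e|^2+|\alpha_{(12)}|^2)$. An outcome of the stated kind forces $|v|=1$, and then (11) forces $\Pr=\Pr_\pm$. Conversely, both laws have such an outcome at a balanced beam splitter. ∎

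In particular, suppose that two sources can each reach a certain detector, but are never both counted there. That outcome has probability $|V_{j1}V_{j2}|^2(1+v)$, so $v=-1$. A single instance of exclusion thus implies the determinant rule for every number of particles.

### B. Interacting Particles

The derivation in [2] also covers interacting particles, for which the vector $a=(\alpha_\pi)$ of labelled-particle amplitudes need not consist of products. To include them, make three further assumptions.

1. The probability of a separated outcome is a function $F_N(a)$, invariant under a common phase.
2. Postulates 2 and 3 hold for unfed lines and beam splitters added after the interaction.
3. Every sufficiently small pair $a,a'$ occurs for two separated outcomes that differ in one detector.

The first is the operational indistinguishability postulate, stated for probabilities and without continuity. The third treats the amplitudes as freely variable, as is also done in [2].

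**Corollary 2.** *Under these assumptions and Postulates 1–3,*
$$F_N(a)=\sum_{\pi,\tau}\chi(\pi^{-1}\tau)\,\overline{\alpha_\pi}\,\alpha_\tau,$$
*with the same $\chi$ as for networks. If $v=1$, then $F_N=|\sum_\pi\alpha_\pi|^2$. If $v=-1$, then $F_N=|\sum_\pi\operatorname{sgn}(\pi)\alpha_\pi|^2$.*

*Proof.* A beam splitter between the two differing detectors sends $a,a'$ to $(a\pm a')/\sqrt2$. So $F_N$ satisfies (4) for small arguments. An unfed line gives $F_N(0)=0$ and $F_N(a)=2F_N(a/\sqrt2)$ for every realizable $a$. As in part (a) of Lemma 1, $F_N$ is a Hermitian form. It agrees with $G_\chi$ on product amplitudes. The monomials $\overline{\alpha_\pi}\alpha_\tau$ are linearly independent functions of $M$, so all coefficients agree. The last two statements follow from Corollary 1. ∎

This locates what is needed from Feynman's rules in [2]. They make the two-particle amplitude a continuous additive map from a neighbourhood of zero in $\mathbb C^2$ to $\mathbb C$. Such a map is real-linear, so it vanishes at some non-zero vector. Given the postulates, this one consequence suffices for all $N$.

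## V. Interpretation

### A. Why the Pairings Appear

A puzzle raised in [1] is that amplitudes computed for persistent individuals give correct predictions even where persistence is in doubt. For non-interacting particles, Lemma 1 explains this without positing any paths. No signalling makes the probability a Hermitian form in the amplitudes into each detector. Isolation and phase invariance then require each source to appear exactly once in each amplitude product. The products with this property are the $\alpha_\pi$.

Their appearance is therefore no evidence that a pairing takes place. Nor is a synthesis of two object-models needed to account for it.

### B. Wholes and Individuals

Call a set of sources *autonomous* if, in every network, it contributes counts independently of the other sources and as it would in their absence. This gives an operational sense to the notion of an actual part. Theorem 1 says that every admissible system behaves as a random aggregate of autonomous parts, each of which is a Bose whole, a Fermi whole, or a single individual.

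This is not automatic even within quantum theory. At fixed particle number, expansions over partitions of the sources can require negative weights [18]. The postulates guarantee that a genuine probability distribution exists.

The division into wholes can also be measured. Put $\kappa=\chi((123))$. The three-particle outcome with $M=R_3^+/2$ has probability $(1+\kappa)/32$.

**Corollary 3.** *Assume Postulates 1–3.*

*(i) In every representation of the law as a network-independent random division into independent Bose and Fermi groups, the probability that three given sources share a group is $\kappa$. Moreover, $v^2\le\kappa\le1$.*

*(ii) $\kappa=0$ if and only if, for every $N$, all sources behave as independent individuals.*

*(iii) $\kappa=1$ if and only if the law is a mixture of the Bose and Fermi laws, so that the sources always form one group.*

*Proof.* The coefficients in (1) are unique, so $\chi$ is the average of (9) in any such representation. On a 3-cycle, (9) equals one if the three sources share a group and zero otherwise. Also, $\kappa=\int s^2\,d\bar\mu\ge(\int s\,d\bar\mu)^2=v^2$. This proves (i).

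For the rest, note that $\kappa=\int\sum_u(b_u^3+f_u^3)\,dP$. The integrand lies in $[0,1]$. It vanishes exactly when $\gamma=1$, and equals one exactly when $b_1=1$ or $f_1=1$. ∎

Two particles would not suffice for (ii). An equal mixture of bosonic and fermionic behaviour mimics a pair of classical particles [19]. For instance, $b_1=f_1=\frac12$ gives $v=0$ but $\kappa=\frac14$.

### C. Limitations

The theorem concerns counting statistics. It does not show that tags exist, and it does not exclude trajectories that are not autonomous, such as those of de Broglie–Bohm theory. Whether the members of a group should be called potential parts remains an interpretative judgement.

The framework also has a definite scope. Inputs are singly occupied, and neither networks nor detectors address internal states. Proposals that identify paraparticles through their internal states [20] are therefore unaffected. Postulate 1 leaves out anyons, whose probabilities depend on braiding as well as on $M$. Nothing here connects statistics with spin.

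## VI. Concluding Remarks

I have classified the counting laws of identical particles without assuming a many-particle amplitude, state space or composition rule. Identicality, isolation and no signalling, imposed for all particle numbers, leave exactly the mixtures of tag laws. One forbidden two-particle outcome then gives the symmetrization postulate.

For the proposal of [1], this has three consequences: (i) the pairing amplitudes are derived for non-interacting particles; (ii) Bose and Fermi wholes emerge from premises that equally admit independent individuals; and (iii) the cases between an aggregate and an undivided whole are completely known, and are distinguished by measurable probabilities.

One question left open is quantitative. If a law extends to $K$ particles, how close must its $N$-particle statistics be to a mixture of tag laws? An answer would show how much a finite experiment can establish.
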